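\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{\sc Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\St}{\mathcal{S}}

\title{Proofs and handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triangulation of a closed orientable surface gives rise to an incidence theorem. It is proved that the genus of the surface is exactly the number of instances of the Pappus axiom needed to derive this theorem in a Desarguesian plane. The lower bound covers derivations with arbitrary joins, meets, case distinctions and arguments by contradiction. It also shows that the theorem does not follow from instances of other surface theorems of smaller total genus. The proof is an argument of Borsuk--Ulam type in the quaternionic plane. For an arbitrary incidence theorem with independent hypotheses, the same argument bounds the number of instances from below by half the rank of an explicit alternating form.

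\vspace{.3cm}

\noindent {\small {\it Mathematics Subject Classification} ({\it 2020}): 03F07, 03F20, 51A20, 51A30, 55M20}

\vspace{.5ex}

\noindent {\small {\it Keywords$\,$}: Borsuk--Ulam theorem, Ceva-Menelaus proof, genus, Herbrand complexity, incidence theorem, Pappus axiom, quaternionic plane}
\end{abstract}

\maketitle

\section{Introduction}
J\"urgen Richter-Gebert observed in \cite{RG06} that one obtains an incidence theorem by placing Menelaus configurations on the triangles of a closed orientable surface. Barali\'c, Curien, Mili\'cevi\'c, Obradovi\'c, Petri\'c, Zeki\'c and \v Zivaljevi\'c, \cite{B20}, turned this into a sequent system, in which surfaces are axioms and connected sums are cuts. Fomin and Pylyavskyy, \cite{FP23}, extended the method to quadrilateral tilings, and Pylyavskyy and Skopenkov, \cite{PS25}, added auxiliary constructions and case distinctions to it.

A tetrahedron gives the Desargues theorem, and a torus made of six triangles gives the Pappus theorem. More generally, the theorem of a sphere holds over every division ring, while the theorem of a triangulated surface of positive genus holds over fields only (see Izosimov, \cite{I26}, and also \cite{PS25}; the first half was stated earlier by Glynn, as explained in \cite{I26}). So all the theorems of positive genus hold in the same Desarguesian planes, and validity cannot tell one handle from a hundred. It could be that the genus belongs just to one particular proof, and that suitable auxiliary points reduce every such theorem to one or two applications of the Pappus theorem.

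We show that this does not happen. Let the incidence axioms and the Desargues theorem be available without restriction. Then \emph{the theorem of a triangulated surface of genus $g$ can be derived from $g$ instances of the Pappus axiom, and it cannot be derived from fewer} (Theorem~\ref{main}). If the theorems of other surfaces are admitted as lemmas, then the genera of the instances used must add up to at least $g$. Hence the genus can be recovered from the theorem by counting the axioms in its proofs.

Counting the uses of a distinguished axiom was proposed by Pambuccian, \cite{P19}, as a measure of simplicity in the sense of Hilbert's 24th problem. He obtained the lower bound three for the derivation of the Desargues theorem from the Pappus axiom. In algebra, Hrube\v s, \cite{H11}, bounded the number of uses of commutativity in equational proofs of polynomial identities. We know of no earlier family of incidence theorems for which the required number of instances of the Pappus axiom has been shown to be unbounded.

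The difficulty is that a geometric proof may use the failure of its own conclusion. It may join two points that are distinct only because the theorem is assumed false, and let the resulting line decide where the Pappus axiom is to be applied. So a single counterexample, chosen in advance, does not suffice. We use a sphere $S^{2g-1}$ of counterexamples in the quaternionic plane, whose antipodal map is induced by a collineation. Joins and meets preserve the cohomological index of this family, whereas one Pappus configuration accounts only for a part having at most the index of a circle. The idea of bounding a number of cases through the topology of a covering goes back to Schwarz, \cite{S66}, and to Smale's lower bound for root-finding algorithms, \cite{S87}. Here it is applied to proofs.

The argument is not confined to theorems given by surfaces. In the last section, it yields a lower bound, computable by linear algebra, for every incidence theorem of the real plane with independent hypotheses.

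\section{The Menelaus and Pappus theorems}\label{classical}
By Hilbert's coordinatisation, a Desarguesian projective plane is the plane over a division ring $D$. Its points and lines are the subspaces of dimension one and two of the right vector space $D^3$. The point spanned by $\xi$ is denoted by $[\xi]$. The two lemmas of this section are classical, and we give them in the form needed later.

For three distinct collinear points $A$, $B$ and $R$, let $h_R\colon A\to B$ be the linear isomorphism determined by
\[
\xi-h_R\,\xi\in R\qquad (\xi\in A).
\]
Interchanging $A$ and $B$ replaces $h_R$ by its inverse.

\begin{lem}\label{menelaus}
Let $A$, $B$, $C$ be non-collinear, and let $P\in BC$, $Q\in CA$, $R\in AB$ be distinct from them. Then $P$, $Q$, $R$ are collinear iff $h_Qh_Ph_R$ is the identity of $A$.
\end{lem}

\begin{proof}
Let $A=[\xi]$, $\eta=h_R\xi$, $\zeta=h_P\eta$ and $h_Q\zeta=\xi\lambda$. The three points are spanned by $\eta-\zeta$, $\zeta-\xi\lambda$ and $\xi-\eta$. Since $\xi,\eta,\zeta$ is a basis, these vectors are dependent iff $\lambda=1$.
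\end{proof}

A \emph{Pappus sextuple} consists of three distinct points $A,B,C$ of a line and three distinct points $A',B',C'$ of another line, all different from the common point $N$ of the two lines. Its \emph{cross points} are $AB'\cap A'B$, $AC'\cap A'C$ and $BC'\cap B'C$. Once a vector $o$ spanning $N$ is chosen, there are unique vectors $\xi,\eta$ and unique scalars $a,b\notin\{0,1\}$ such that
\begin{equation}\label{sextuple}
\begin{array}{lll}
A=[\xi], & B=[\xi+o], & C=[\xi+oa],\\[.5ex]
A'=[\eta], & B'=[\eta+o], & C'=[\eta+ob].
\end{array}
\end{equation}
Replacing $o$ by $o\lambda$ replaces $a$ and $b$ by $\lambda^{-1}a\lambda$ and $\lambda^{-1}b\lambda$. Hence the two linear maps $N\to N$ given by $o\mapsto oa$ and $o\mapsto ob$ do not depend on $o$. We call them the \emph{endomorphisms of the sextuple}.

\begin{lem}\label{pappus}
The cross points of a Pappus sextuple are collinear iff its two endomorphisms commute.
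\end{lem}

\begin{proof}
Let $s=(1-a)^{-1}$ and $t=(1-b)^{-1}$. The cross points are spanned by
\[
\xi+\eta+o,\qquad \xi a^{-1}+\eta b^{-1}+o,\qquad \xi s+\eta t+o(s+t-1).
\]
The first two vectors are independent. The third is their combination with right coefficients $x$ and $y$ iff
\[
x+y=s+t-1,\qquad (1-a^{-1})y=t-1,\qquad (1-b^{-1})y=s-1.
\]
We have $(1-a^{-1})^{-1}=1-s$ and $(1-b^{-1})^{-1}=1-t$. So the system has a solution iff $(1-s)(t-1)=(1-t)(s-1)$, i.e.\ iff $ab=ba$.
\end{proof}

\section{Surfaces and their statements}\label{surfaces}
We use variables for points and variables for lines. An \emph{incidence statement} consists of a finite set of variables, a finite set of \emph{hypotheses}, which are incidences, non-incidences and inequalities, and one more incidence called the \emph{conclusion}. An \emph{interpretation} assigns points and lines of a projective plane to the variables. It \emph{violates} the statement when it satisfies the hypotheses but not the conclusion.

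The \emph{Pappus statement} says that the cross points of a Pappus sextuple are collinear. Its variables stand for the nine points and nine lines of the figure, and its conclusion is that the third cross point lies on the line through the first two.

As in \cite{B20}, an $\mathcal{M}$-\emph{complex} is a $\Delta$-complex structure on a closed, connected, orientable surface, in which every triangle has three distinct vertices. Every simplicial triangulation is of this kind. Let $K$ be an $\mathcal{M}$-complex of genus $g$, with a marked triangle $t_0$ and a marked edge $e_0$ of $t_0$. The statement $\St_K$ has a point variable $P_v$ for every vertex $v$, variables $P_e$ and $l_e$ for every edge $e$, a line variable $l_t$ for every triangle $t$, and a point variable $O$. Its hypotheses are the following:
\begin{enumerate}
\item if $e$ joins $u$ and $v$, then $P_u$, $P_v$, $P_e$ are distinct and lie on $l_e$;
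\item if $v$ is opposite to $e$ in a triangle, then $P_v\notin l_e$;
\item if $e$ is an edge of $t$ and $(t,e)\neq(t_0,e_0)$, then $P_e\in l_t$;
\item $O$ lies on none of the lines $l_e$ and $l_t$.
\end{enumerate}
The conclusion is $P_{e_0}\in l_{t_0}$.

\begin{rem}\label{pole}
Without $O$ and (4), this is the theorem attached to $K$ in \cite{RG06}. In an infinite plane, a point $O$ as in (4) always exists. It serves only as a reference point in Section~\ref{upper}. Our lower bounds hold with or without it.
\end{rem}

\begin{rem}\label{faceline}
By (1) and (2), the three points $P_e$ of a triangle are distinct. So the conclusion says that those of $t_0$ are collinear. Moreover, $l_t$ contains no point $P_v$ with $v$ a vertex of $t$, since otherwise it would be a side containing two of the points $P_e$ of $t$.
\end{rem}

Let $K^\circ$ be obtained from $K$ by removing the interior of $t_0$, and let $v_0$ be a vertex of $t_0$. We compose paths from right to left and write $[a,b]=aba^{-1}b^{-1}$. By the classification of surfaces, $\pi_1(K^\circ,v_0)$ is freely generated by edge loops $a_1,b_1,\ldots,a_g,b_g$ such that the boundary of $t_0$ represents $[a_1,b_1]\cdots[a_g,b_g]$. We fix such loops.

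Consider an interpretation over $D$ that satisfies (1)--(3). An edge $e$ traversed from $u$ to $v$ gives the isomorphism $h_e=h_{P_e}\colon P_u\to P_v$. An edge path $\gamma$ gives the composite $h(\gamma)$ of these isomorphisms, called its \emph{holonomy} (cf.\ \cite{I26}). By Lemma~\ref{menelaus}, the holonomy around every triangle of $K^\circ$ is trivial, so $h$ induces a homomorphism from $\pi_1(K^\circ,v_0)$ to the automorphism group of $P_{v_0}$. By the same lemma, the conclusion is equivalent to
\[
[h(a_1),h(b_1)]\cdots[h(a_g),h(b_g)]=\mathrm{id}.
\]
This proves the following.

\begin{lem}\label{handle}
If an interpretation over a division ring satisfies {\rm (1)--(3)} but not the conclusion, then for some $s\in\{1,\ldots,g\}$ the maps $h(a_s)$ and $h(b_s)$ do not commute.
\end{lem}

\section{Derivations}\label{derivations}
In this section we say what is counted, and state the main result. A \emph{construction} over a statement $\St$ is a finite list of variables. It starts with the variables of $\St$ and four new point variables $E_1,\ldots,E_4$. Each of the remaining, \emph{auxiliary}, variables has at most two \emph{parents}, which are earlier variables of the other sort.

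An interpretation of the construction must make every auxiliary variable incident with its parents, and no three of $E_1,\ldots,E_4$ collinear. Two parents are not required to have distinct values. Thus one may join points without knowing whether they coincide.

An \emph{instance} of a statement is obtained by substituting variables of the construction for its variables.

\begin{definition}
A \emph{derivation} of $\St$ consists of a construction over $\St$ and a finite list of instances of the Pappus statement and of statements $\St_L$, for arbitrary $\mathcal{M}$-complexes $L$, with the following property. Every interpretation of the construction in a Desarguesian plane that violates $\St$ also violates an instance from the list.

The \emph{genus} of the derivation is the sum of the genera of these instances, where the Pappus statement has genus one and $\St_L$ has the genus of $L$.
\end{definition}

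\begin{rem}\label{midsequent}
This notion covers proofs in classical first-order logic. Take the following axioms: every two points lie on a line, every two lines pass through a point, two distinct points lie on at most one line, and there is a quadrangle. Add the equality axioms and the Desargues and Pappus axioms. By Gentzen's midsequent theorem, \cite{G35}, a proof of $\St$ can be brought to a form in which a propositionally valid sequent of quantifier-free instances is followed by quantifier rules and structural rules only.

The free variables of this sequent form a construction. The eigenvariables of the first two axioms have two parents, those of the quadrangle axiom are identified with $E_1,\ldots,E_4$, and the other variables that do not belong to $\St$ have no parents. Together with the instances of the Pappus axiom in the sequent, this is a derivation. Conversely, by the completeness theorem, a derivation from Pappus instances gives a proof of $\St$ that uses the Pappus axiom through these instances only. So their least number is the Herbrand complexity of $\St$ with respect to the Pappus axiom.
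\end{rem}

\begin{thm}\label{main}
Let $K$ be an $\mathcal{M}$-complex of genus $g$.
\begin{enumerate}
\item[(a)] $\St_K$ has a derivation whose list consists of $g$ instances of the Pappus statement.
\item[(b)] Every derivation of $\St_K$ has genus at least $g$.
\end{enumerate}
\end{thm}

Part (a) is proved in Section~\ref{upper}, and part (b) in Section~\ref{lower}.

\begin{example}
Among the examples in \cite{B20} is the closing of a zigzag path of ten segments between two lines. It comes from a surface of genus two, and it is obtained there by a cut from two Pappus tori. By Theorem~\ref{main}, no construction by joins and meets reduces it to one application of the Pappus theorem, however often the Desargues theorem is used.
\end{example}

\begin{example}
Identify the opposite sides of a $(4g+2)$-gon and triangulate it from its centre. This is an $\mathcal{M}$-complex of genus $g$ with three vertices. Its statement is a case of a theorem of M\"obius (see \cite{I26}): if a $(4g+2)$-gon is inscribed alternately in two sides of a triangle, and $2g$ pairs of its opposite sides meet on the third side, then so does the last pair. The statement has $O(g)$ variables and needs exactly $g$ instances of the Pappus axiom. For $g=2$, the complex is not a connected sum of smaller ones (see \cite{B20}), so part (a) does not amount to a decomposition of $K$ into tori.
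\end{example}

\section{From handles to Pappus sextuples}\label{upper}
We transport a point around the two loops of a handle by perspectivities, and we compare the two results in one Pappus sextuple.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We describe the construction together with its values under an interpretation over $D$ that satisfies (1)--(4). Let $O=[o]$. Draw the lines $OP_v$, and let $X=OP_{v_0}\cap l_{t_0}$. By (4) and Remark~\ref{faceline}, the point $X$ is uniquely determined and differs from $O$ and $P_{v_0}$. Hence $X=[o+\xi]$ for a nonzero $\xi\in P_{v_0}$.

Let $e$ be an edge from $u$ to $v$, and suppose that $[o+\zeta]$ has been constructed, where $0\neq\zeta\in P_u$. This point differs from $P_e$, since it is not on $l_e$. The line joining them differs from $OP_v$, since $P_e\notin OP_v$. The two lines meet in
\[
[o+\zeta-(\zeta-h_e\zeta)]=[o+h_e\zeta].
\]
So for every edge path $\gamma$ starting at $v_0$, the point $[o+h(\gamma)\xi]$ is obtained by a sequence of joins and meets that depends only on $\gamma$.

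Fix an edge $e$ from $v_0$ to a vertex $v_1$. For every $s\in\{1,\ldots,g\}$, construct
\[
\begin{array}{lll}
A=P_{v_0}, & B=[o+\xi], & C=[o+h(a_s)\xi],\\[.5ex]
A'=P_{v_1}, & B'=[o+h_e\xi], & C'=[o+h_eh(b_s)\xi],
\end{array}
\]
and add the remaining points and lines of the Pappus figure as joins and meets. This gives the $s$th instance.

Suppose that the interpretation violates $\St_K$. By Lemma~\ref{handle}, there is an $s$ such that $h(a_s)\xi=\xi\lambda$ and $h(b_s)\xi=\xi\mu$ with $\lambda\mu\neq\mu\lambda$. In particular, $\lambda,\mu\neq 1$. The lines $OP_{v_0}$ and $OP_{v_1}$ are distinct by (4). So the six points form the Pappus sextuple (\ref{sextuple}) with $\eta=h_e\xi$, $a=\lambda^{-1}$ and $b=\mu^{-1}$. By Lemma~\ref{pappus}, the $s$th instance is violated.
\end{proof}

\section{The quaternionic interpretation}\label{quaternion}
From now on, $D$ is the ring $\HH$ of quaternions, with the basis $1,i,j,k$. Vectors are columns, and a line is identified with the one-dimensional left space of rows that annihilate it. The points form a manifold $\mathbf{HP}^2$, and so do the lines. A point or a line is \emph{real} when it has real coordinates.

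The map $J\colon\xi\mapsto i\xi$ is a linear isometry of the right vector space $\HH^3$, and $J^2=-1$. So it induces a collineation $\tau$ of order two. The same collineation is obtained by applying $q\mapsto iqi^{-1}$ to all coordinates. In particular, $\tau$ fixes the real points and lines.

\begin{definition}
An \emph{$n$-sphere of counterexamples} to a statement $\St$ is a continuous family $\rho_z$, $z\in S^n$, of interpretations in $\mathbf{HP}^2$ such that every $\rho_z$ violates $\St$, and $\rho_{-z}=\tau\circ\rho_z$.
\end{definition}

\begin{prop}\label{family}
If $K$ has genus $g\geq 1$, then $\St_K$ has a $(2g-1)$-sphere of counterexamples. It can be found arbitrarily close to any real interpretation satisfying the hypotheses.
\end{prop}

\begin{proof}
Real interpretations satisfying the hypotheses exist. Take vectors $\xi_v\in\R^3$, every three of them independent, and let $P_v=[\xi_v]$ and $P_e=[\xi_u-\xi_v]$ for an edge $e$ joining $u$ and $v$. This determines all the lines, and $O$ can be chosen outside them.

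Now let $\rho$ be any such real interpretation. Choose real vectors $\xi_v$ spanning the points $P_v$, and orient the edges. For $e$ from $u$ to $v$, we have $P_e=[\xi_u-\xi_vr_e]$ with $r_e\in\R-\{0\}$. By Lemma~\ref{handle}, $\rho$ satisfies the conclusion, so its holonomy around every triangle is trivial.

Choose a spanning tree of $K$. Let $\gamma_e\in\pi_1(K^\circ,v_0)$ be the loop that goes to $u$ in the tree, traverses $e$ and returns in the tree. For $z$ in the unit sphere $S^{2g-1}\subset\C^g$ and a small $\varepsilon>0$, define a homomorphism $\theta_z$ from the free group $\pi_1(K^\circ,v_0)$ to $\HH-\{0\}$ by
\[
\theta_z(a_s)=1+\varepsilon z_sj,\qquad \theta_z(b_s)=1+\varepsilon iz_sj.
\]
Let $\rho_z$ agree with $\rho$ on the variables $P_v$, $l_e$ and $O$, and put
\[
P_e=[\xi_u-\xi_vr_e\theta_z(\gamma_e)].
\]
Let $l_t$ be the line through two fixed points $P_e$ of $t$, where for $t_0$ we take the two with $e\neq e_0$.

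Real numbers are central. So the holonomy of a loop $\gamma$ at $v_0$, written in the basis $\xi_{v_0}$, is its holonomy under $\rho$ multiplied by $\theta_z(\gamma)$. Hence it is trivial around every triangle of $K^\circ$, and (3) holds by Lemma~\ref{menelaus}. The hypotheses (1) and (2) are evident. As $\varepsilon\to 0$, we have $\rho_z\to\rho$ uniformly in $z$, so (4) holds for small $\varepsilon$.

Since $jc=\bar c j$ for $c\in\C$, we have $(z_sj)(iz_sj)-(iz_sj)(z_sj)=2i|z_s|^2$. Therefore the holonomy around $t_0$ is
\[
\prod_{s=1}^g[\theta_z(a_s),\theta_z(b_s)]
=1+2i\varepsilon^2\sum_{s=1}^g|z_s|^2+O(\varepsilon^3)=1+2i\varepsilon^2+O(\varepsilon^3),
\]
uniformly in $z$. For small $\varepsilon$ this differs from $1$, and $\rho_z$ violates $\St_K$. Finally, conjugation by $i$ turns $\theta_z$ into $\theta_{-z}$, and hence $\rho_{-z}=\tau\circ\rho_z$.
\end{proof}

\section{The lower bound}\label{lower}
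This section is devoted to the following result, which holds for every incidence statement.

\begin{prop}\label{criterion}
If $\St$ has an $n$-sphere of counterexamples, then every derivation of $\St$ has genus greater than $n/2$.
\end{prop}

We use \v Cech cohomology with coefficients in $\Z/2$, and all our spaces are metrisable. For a space $Y$ with a free involution, let $\overline Y$ be the orbit space and let $w_Y\in H^1(\overline Y)$ be the class of the double covering $Y\to\overline Y$. This class is natural with respect to equivariant maps. For the antipodal involution, $w_{S^n}^n\neq 0$.

Two standard facts are needed. First, a class that vanishes on an arbitrary subset of a metrisable space vanishes on an open neighbourhood of this subset (tautness, see \cite{S78}). Second, if a space is covered by open sets $U_1,\ldots,U_r$, and the class $c_m$ vanishes on $U_m$ for every $m$, then $c_1\cdots c_r=0$. By the first fact, the second holds for covers by arbitrary subsets too.

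Fix a construction over $\St$ with $N$ auxiliary variables, and an $n$-sphere of counterexamples $\rho_z$. Interpret $E_1,\ldots,E_4$ by a fixed real quadrangle. Let
\[
Z\subseteq S^n\times(\mathbf{HP}^2)^N
\]
consist of all $z$ together with all the values of the auxiliary variables that extend $\rho_z$ to an interpretation of the construction. The antipodal map and $\tau$ give a free involution of the product, which preserves $Z$. When two parents coincide, the next value is not unique, and there need be no continuous choice of it. The first lemma replaces such a choice.

\begin{lem}\label{height}
We have $w_Z^n\neq 0$.
\end{lem}

\begin{proof}
If an auxiliary variable has fewer than two parents, we require in addition that it be incident with one or two fixed real elements. This replaces $Z$ by an invariant subset, and it suffices to prove the claim for this subset. So we may assume that every auxiliary variable is subject to exactly two conditions.

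Let $M_m$ be the orbit space of $S^n\times(\mathbf{HP}^2)^m$, where the factors correspond to the first $m$ auxiliary variables. Then $M_0=\mathbf{RP}^n$, and $M_m\to M_{m-1}$ is a fibre bundle with fibre $\mathbf{HP}^2$.

For a line $l$, viewed as a space of rows, and a point $P$, consider the maps $\beta\colon l\times P\to\HH$ that are left linear in the first argument and right linear in the second. They form a real vector space of dimension four, and so we get a vector bundle over the space of pairs $(l,P)$. The matrix product $(\lambda,\xi)\mapsto\lambda\xi$ is a section, which vanishes exactly when $P$ lies on $l$. The formula
\[
(\tau\beta)(\lambda i^{-1},i\xi)=\beta(\lambda,\xi)
\]
lifts $\tau$ to this bundle. The lift is an involution, because $\beta(-\lambda,-\xi)=\beta(\lambda,\xi)$, and it preserves the section.

Hence the two conditions on the $m$th auxiliary variable give two real vector bundles of rank four over $M_m$, each with a section. Let $u_m,u'_m\in H^4(M_m)$ be their top Stiefel--Whitney classes. On a fibre of $M_m\to M_{m-1}$, each section vanishes transversally along a projective line $\mathbf{HP}^1$. So both classes restrict to the generator of $H^4(\mathbf{HP}^2)$, and $1$, $u_m$, $u_mu'_m$ restrict to a basis of $H^*(\mathbf{HP}^2)$. By the Leray--Hirsch theorem (see \cite[Theorem~4D.1]{H02}), pulling back and multiplying by $u_mu'_m$ is an injective map $H^*(M_{m-1})\to H^*(M_m)$.

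Let $w\in H^1(M_N)$ be the pullback of $w_{S^n}$, and let $u\in H^{8N}(M_N)$ be the product of the pullbacks of all the $u_mu'_m$. By induction, $w^nu\neq 0$. The class $u$ is the top Stiefel--Whitney class of the sum of the $2N$ bundles. This sum has a section whose zero set is $\overline Z$, so $u$ vanishes on $M_N-\overline Z$. If $w^n$ vanished on $\overline Z$, we would get $w^nu=0$.
\end{proof}

The second lemma says that the failure of one commutation accounts for very little of this cohomology.

\begin{lem}\label{pair}
Let $Y$ be a space with a free involution $y\mapsto y'$. Suppose that we are given, continuously in $y$, a point $P_y$ of $\mathbf{HP}^2$ and two non-commuting endomorphisms $\alpha_y,\beta_y$ of $P_y$, such that
\[
P_{y'}=JP_y,\qquad \alpha_{y'}=J\alpha_yJ^{-1},\qquad \beta_{y'}=J\beta_yJ^{-1}.
\]
Then $w_Y^2=0$.
\end{lem}

\begin{proof}
For a unit vector $\xi\in P_y$, write $\alpha_y\xi=\xi a$ and $\beta_y\xi=\xi b$. Since $ab\neq ba$, the imaginary parts of $a$ and $b$ are independent over $\R$. The Gram--Schmidt process turns them into an orthonormal pair. Replacing $\xi$ by $\xi q$, where $|q|=1$, acts on this pair by the rotation $x\mapsto q^{-1}xq$.

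The group $S^3/\{\pm1\}=SO(3)$ acts simply transitively on orthonormal pairs. So there is exactly one pair $\pm\xi$ of unit vectors of $P_y$ for which the result is $(i,j)$. This defines a continuous map
\[
\nu\colon Y\to S^{11}/\{\pm 1\}=\mathbf{RP}^{11}.
\]
We have $\alpha_{y'}(J\xi)=(J\xi)a$ and $\beta_{y'}(J\xi)=(J\xi)b$, and hence $\nu(y')=J\nu(y)$.

The map $J$ induces a free involution of $\mathbf{RP}^{11}$, whose orbit space is the lens space $S^{11}/\langle J\rangle$ with fundamental group $\Z/4$. The class of this double covering is given by the surjection $\Z/4\to\Z/2$. So it is the reduction of a class with coefficients in $\Z/4$, and its Bockstein is zero. In degree one, the Bockstein is the square. It remains to pull back along $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Take a derivation of genus $r$, and form $Z$ for its construction. Every element of $Z$ gives an interpretation that violates $\St$, and hence violates an instance from the list.

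For an instance of the Pappus statement, consider the subset of $Z$ on which it is violated. By Lemma~\ref{pappus}, the endomorphisms of the sextuple do not commute there. For an instance of $\St_L$, where $L$ has genus $g'$, consider the $g'$ subsets on which the instance is violated and, for a given $s$, the holonomies $h(a_s)$ and $h(b_s)$ of $L$ do not commute. By Lemma~\ref{handle}, they cover the set on which this instance is violated.

In this way, $Z$ is covered by $r$ invariant subsets, each of them carrying a point and a pair of non-commuting endomorphisms. These data depend continuously on the interpretation, since they are obtained by solving linear systems with unique solutions. They are defined by the linear structure of $\HH^3$ alone, so they are compatible with the linear map $J$. By Lemma~\ref{pair}, the class $w_Z^2$ vanishes on the orbit space of each subset. Therefore $w_Z^{2r}=0$, and Lemma~\ref{height} gives $2r>n$.
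\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
For $g=0$ there is nothing to prove. For $g\geq 1$, Propositions~\ref{family} and~\ref{criterion} show that the genus $r$ of a derivation satisfies $2r>2g-1$.
\end{proof}

\begin{rem}
The list in a derivation may also contain instances of the planar master theorem of \cite{FP23}, each counted with the genus of its tiling. An edge of such a tiling carries a point $P$ and a line $l$ not through it, which gives an isomorphism $P\to D^3/l$. A tile is coherent iff the holonomy around it is trivial (cf.\ \cite{I26}). So Lemma~\ref{handle} and the above proof apply without change.
\end{rem}

\begin{rem}
The lower bound uses the defining property of a derivation only in $\mathbf{HP}^2$, and only near one real interpretation, which we may choose freely. So it is not affected by adding universal axioms true in $\mathbf{HP}^2$. Nor is it affected by adding to $\St_K$ finitely many reference points and conditions of general position that hold in some real interpretation of its hypotheses.

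On the other hand, our constructions do not include a rule that picks a point outside arbitrary previously constructed lines, as is allowed in \cite{PS25}. Such a rule is not among the axioms of Remark~\ref{midsequent}, and we make no claim about derivations that use it.
\end{rem}

\section{Statements without a surface}\label{general}
Let $\St$ be any incidence statement that holds in the real plane. Let $\Phi$ be the set of incidences among its hypotheses, and let $f_0\notin\Phi$ be its conclusion. Denote by $W$ the real vector space of assignments $x$ of a column $x_P\in\R^3$ to every point variable and a row $x_l$ to every line variable. For an incidence $f=(l,P)$, let $F_f(x)=x_lx_P$.

Let $\rho\in W$ represent an interpretation that satisfies the hypotheses. We say that the hypotheses are \emph{independent} at $\rho$ when the differentials $dF_f$, $f\in\Phi$, are linearly independent there. This is the case, for example, when the incidences describe a ruler construction whose joins and meets are taken between distinct elements.

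Let $T\subseteq W$ be the common kernel of these differentials. Near $\rho$, the solutions of the hypotheses form a manifold with tangent space $T$, and $F_{f_0}$ vanishes on it. So there are unique real numbers $\sigma_f$, $f\in\Phi\cup\{f_0\}$, such that
\[
\sigma_{f_0}=1\qquad\mbox{and}\qquad \sum_f\sigma_f\,dF_f=0\quad\mbox{at }\rho.
\]
Define an alternating form on $T$ by
\[
\Omega(u,v)=\sum_{f=(l,P)}\sigma_f\,(u_lv_P-v_lu_P).
\]

\begin{thm}\label{rank}
If the hypotheses of $\St$ are independent at $\rho$, and $\Omega$ has rank $2r$, then every derivation of $\St$ has genus at least $r$.
\end{thm}

\begin{proof}
We may assume that $r\geq 1$. Extend the maps $F_f$ to $W\otimes\HH$ by the same formula. Since $\rho$ is real, the differential of $(F_f)_{f\in\Phi}$ at $\rho$ is surjective, with kernel $T\otimes\HH$. Choose a complement $T'$ of $T$ in $W$. By the implicit function theorem, for every small $y\in T\otimes\HH$ there is a unique small $c(y)\in T'\otimes\HH$ such that $\delta=y+c(y)$ satisfies
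\[
F_f(\rho+\delta)=0\qquad(f\in\Phi).
\]
The map $c$ is smooth, and $c(y)=O(|y|^2)$. By uniqueness, it commutes with conjugation by $i$. The negative hypotheses are open conditions, so they hold at $\rho+\delta$.

In the expansion of $\sum_f\sigma_fF_f$ at $\rho$, the constant and linear terms vanish. Hence
\[
F_{f_0}(\rho+\delta)=\sum_f\sigma_fF_f(\rho+\delta)=\sum_{f=(l,P)}\sigma_f\,\delta_l\delta_P.
\]
For $y=\varepsilon(uj+vk)$ with $u,v\in T$, the coefficient of $i$ in this quaternion is $\varepsilon^2\Omega(u,v)+O(\varepsilon^3)$.

Choose $p_1,q_1,\ldots,p_r,q_r\in T$ such that $\Omega(p_s,q_s)=1$, and $\Omega$ vanishes on every two of these vectors with different indices. For $z=(\alpha_1,\beta_1,\ldots,\alpha_r,\beta_r)\in S^{2r-1}$, put
\[
u=\sum_{s=1}^r(\alpha_sp_s+\beta_sq_s),\qquad v=\sum_{s=1}^r(\alpha_sq_s-\beta_sp_s).
\]
Then $\Omega(u,v)=1$. So for a sufficiently small $\varepsilon$, the interpretation $\rho+\delta$ violates $\St$ for every $z$. Replacing $z$ by $-z$ replaces $y$ by $-y=iyi^{-1}$. Thus we have a $(2r-1)$-sphere of counterexamples, and Proposition~\ref{criterion} applies.
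\end{proof}

Consequently, a computation at a single real configuration gives a lower bound for the total number of handles in every derivation of $\St$, whatever surfaces it uses and whatever joins and meets it constructs.

\begin{thebibliography}{99}

\bibitem{B20} Dj.\ Barali\'c, P.-L.\ Curien, M.\ Mili\'cevi\'c, J.\ Obradovi\'c, Z.\ Petri\'c, M.\ Zeki\'c and R.T.\ \v Zivaljevi\'c, \emph{Proofs and surfaces}, Annals of Pure and Applied Logic 171 (2020), arXiv:1907.02949.

\bibitem{FP23} S.\ Fomin and P.\ Pylyavskyy, \emph{Incidences and tilings}, arXiv:2305.07728.

\bibitem{G35} G.\ Gentzen, \emph{Untersuchungen \"uber das logische Schlie\ss en}, Mathematische Zeitschrift 39 (1935), 176--210, 405--431.

\bibitem{H02} A.\ Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{H11} P.\ Hrube\v s, \emph{How much commutativity is needed to prove polynomial identities?}, Electronic Colloquium on Computational Complexity, TR11-088 (2011).

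\bibitem{I26} A.\ Izosimov, \emph{Surface topology and incidence theorems over division rings}, arXiv:2603.00288.

\bibitem{P19} V.\ Pambuccian, \emph{Prolegomena to any theory of proof simplicity}, Philosophical Transactions of the Royal Society A 377 (2019), 20180035.

\bibitem{PS25} P.\ Pylyavskyy and M.\ Skopenkov, \emph{Incidences, tilings, and fields}, arXiv:2505.02229.

\bibitem{RG06} J.\ Richter-Gebert, \emph{Meditations on Ceva's theorem}, in: The Coxeter Legacy: Reflections and Projections, American Mathematical Society, 2006, 227--254.

\bibitem{S66} A.S.\ Schwarz, \emph{The genus of a fiber space}, American Mathematical Society Translations, Series 2, 55 (1966), 49--140.

\bibitem{S87} S.\ Smale, \emph{On the topology of algorithms, I}, Journal of Complexity 3 (1987), 81--89.

\bibitem{S78} E.H.\ Spanier, \emph{Tautness for Alexander--Spanier cohomology}, Pacific Journal of Mathematics 75 (1978), 561--563.

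\end{thebibliography}

\end{document}
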